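\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\fe}{\mathfrak e}
\allowdisplaybreaks

\title{Instability of compressible Poiseuille-type flows\\ at every Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Yang and Z.~Zhang showed that concave shear flows of an isentropic gas in a channel are unstable for small viscosity $\eps$ when the Mach number is below $1/\sqrt3$. Their mode has frequency $k\approx\eps^{1/7}$ and growth rate of order $\eps^{3/7}$. We prove instability at every Mach number, for every $C^4$ profile that is positive in the channel and vanishes simply at the walls. The unstable frequencies fill a band from order $\eps^{1/7}$ to order $\eps^{1/11}$, and we compute its upper end. For supersonic flows that are strictly concave near their maximum, we also find a second instability, at all large frequencies, whose growth rate has a positive limit as $\eps\to0$. For the plane Poiseuille flow, this second instability occurs exactly when the Mach number exceeds $1$.
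\end{abstract}

\section{Introduction}

A laminar flow that is stable in an ideal fluid can be destabilized by a small viscosity $\eps$. For the incompressible plane Poiseuille flow, the asymptotic theory of Heisenberg and Lin \cite{Lin} predicts growing Tollmien--Schlichting waves at frequencies between $\eps^{1/7}$ and $\eps^{1/11}$. Grenier--Guo--Nguyen \cite{GGN} constructed these waves for symmetric profiles. Recently Li--Wang--Zhang \cite{LWZ} established both branches of the neutral curve for the incompressible Poiseuille flow; see Chen--Wu--Zhang \cite{CWZ} for boundary layers.

For compressible fluids, the rigorous constructions of such waves known to us are all subsonic. Boundary layers were treated by T.~Yang--Zhang \cite{TYZ} for Mach number $m<1/\sqrt3$, and by Masmoudi--Wang--Wu--Zhang \cite{MWWZ1} for $m<1$. The work closest to ours is A.~Yang--Zhang \cite{AYZ}. It treats concave channel flows with $m<1/\sqrt3$ and $k\approx\eps^{1/7}$, and leaves $m\ge1$ open because the compressible Orr--Sommerfeld equation is then no longer elliptic. Formal and numerical work of Deka--Tomar--Kumaran \cite{DTK} indicates that the incompressible scalings persist in a compressible channel. A different long-wave instability, which requires a lower bound on $m$, is due to Kagei--Nishida \cite{KN}.

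Supersonic flows may also have inviscid instabilities. These were constructed for boundary layers of the non-isentropic Euler equations in \cite{MWWZ2}, and for free shear layers in \cite{WWWZ}. The amplification of a trapped wave by a critical layer goes back to Miles \cite{Mi}. In shallow water, whose linearized equations are those of an inviscid isentropic gas, this mechanism was studied asymptotically and numerically by Balmforth \cite{Ba} and Riedinger--Gilbert \cite{RG}.

We consider the isentropic Navier--Stokes equations in $\mathbb R\times(-1,1)$:
\[
\partial_t\rho+\nabla\cdot(\rho\vec u)=0,\qquad
\rho(\partial_t+\vec u\cdot\nabla)\vec u+\nabla P(\rho)=\eps\Delta\vec u+\lambda\eps\nabla(\nabla\cdot\vec u)+\rho\vec F,
\]
with $\vec u=0$ at $y=\pm1$ and $\lambda\ge0$ fixed. The force $\vec F=(-\eps U'',0)$ sustains the steady state $\rho=1$, $\vec u=(U(y),0)$. Throughout, we assume
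\begin{equation}\label{as}
U\in C^4[-1,1],\qquad U>0\text{ in }(-1,1),\qquad U(\pm1)=0,\qquad U'(\pm1)\neq0.
\end{equation}
Put $m=P'(1)^{-1/2}$ and $U_*=\max U$, so that the flow is supersonic when $mU_*>1$. A normal mode $e^{ik(x-ct)}(\rho,u,v)(y)$, $k>0$, of the linearized equations satisfies
\begin{equation}\label{ev}
\left\{\begin{aligned}
&ikW\rho+iku+v'=0,\\
&-\eps(u''-k^2u)-\lambda\eps ik(iku+v')+ikWu+(ikm^{-2}+\eps U'')\rho+U'v=0,\\
&-\eps(v''-k^2v)-\lambda\eps(iku+v')'+ikWv+m^{-2}\rho'=0,\\
&u(\pm1)=v(\pm1)=0,
\end{aligned}\right.
\end{equation}
where $W=U-c$. This is the problem studied in \cite{AYZ}. We call $c$ an eigenvalue if \eqref{ev} has a nonzero solution; the growth rate of the mode is $k\im c$. Set $a_\pm=|U'(\pm1)|$, $b_\pm=U''(\pm1)$, and
\[
\tau=\frac{\int_{-1}^1U^2\,dy}{a_-+a_+},\qquad
\Gamma_1=\frac{a_-^2+a_+^2}{(a_-+a_+)\sqrt{2\tau}},\qquad
\Gamma_2=\frac{\pi\tau^2}{a_-+a_+}\Big(\frac{b_-}{a_-}+\frac{b_+}{a_+}\Big).
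\]

\begin{theorem}\label{T1}
Assume \eqref{as} and let $M>0$ be arbitrary. There are positive constants $\kappa,T,\eps_0,C$, depending only on $U,\lambda,M$, with the following property. If
\[
0<m\le M,\qquad 0<\eps\le\eps_0,\qquad T\eps^{1/7}\le k\le\eps^{1/12},
\]
then \eqref{ev} has exactly one eigenvalue in the disk $|c-\tau k^2|\le\kappa(\eps/k)^{1/3}$. Its eigenspace is one-dimensional. With $\ell=\eps^{1/2}k^{-3/2}$ and $\eta=\eps^{1/2}k^{-7/2}$, it satisfies
\begin{align}
|c-\tau k^2|&\le C\big(\ell+k^4|\log k|\big),\label{rough}\\
|\im c-\Gamma_1\ell-\Gamma_2k^4|&\le C\big(\eta\ell+k^{1/4}(\ell+k^4)\big).\label{fine}
\end{align}
\end{theorem}

\begin{corollary}\label{C1}
Let $K_*=(\Gamma_1/|\Gamma_2|)^{2/11}$ if $\Gamma_2<0$, and $K_*=\infty$ otherwise. The constant $T$ can be chosen so that, for each fixed $K>0$, the eigenvalue of Theorem \ref{T1} has the following properties for all small $\eps$.
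\begin{itemize}
\item[(i)] If $K<K_*$, then $\im c\approx\eps^{1/2}k^{-3/2}>0$ for all $T\eps^{1/7}\le k\le K\eps^{1/11}$.
\item[(ii)] If $K>K_*$, then $\im c<0$ for all $K\eps^{1/11}\le k\le\eps^{1/12}$.
\end{itemize}
\end{corollary}

For the second result we assume that, for some $\vartheta>0$,
\begin{equation}\label{top}
U''(y)<0\quad\text{whenever}\quad U_*-\vartheta<U(y)<U_*.
\end{equation}
This holds if $U''<0$ in $(-1,1)$, if the global maxima of $U$ are nondegenerate, or if $U$ is analytic.

\begin{theorem}\label{T2}
Assume \eqref{as} and fix $m>0$.
\begin{itemize}
\item[(i)] Let $mU_*>1$ and assume \eqref{top}. There is $k_0>0$ such that, for every fixed $k\ge k_0$ and all sufficiently small $\eps$, problem \eqref{ev} has an eigenvalue $c_\eps$ with
\[
\lim_{\eps\to0}c_\eps=c_*(k),\qquad\im c_*(k)>0.
\]
\item[(ii)] Let $mU_*\le1$ and $U''\le0$. For each fixed $k>0$, any compact subset of $\{\im c>0\}$ is free of eigenvalues once $\eps$ is small enough.
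\end{itemize}
\end{theorem}

Some comments are in order.

\begin{remark}
At $k=T\eps^{1/7}$, Corollary \ref{C1} gives $\im c\approx\eps^{2/7}$. This is the main theorem of \cite{AYZ}, without the restriction on $m$ and without concavity.
\end{remark}

\begin{remark}
The constants $\tau,\Gamma_1,\Gamma_2$ do not depend on $m$. For $U=1-y^2$ they are $4/15$, $\sqrt{15/2}$ and $-8\pi/225$, in agreement with the incompressible dispersion relation in \cite{Lin,LWZ}. Unlike \cite{LWZ}, we do not locate the lower neutral point or prove that the upper one is unique.
\end{remark}

\begin{remark}
Theorem \ref{T2}(i) raises the growth rate from order $\eps^{3/7}$ to order one. Since every large $k$ is allowed, it applies in a periodic channel of any fixed period. Part (ii) shows that the threshold $mU_*=1$ is sharp for profiles with $U''<0$.
\end{remark}

Let us describe the proofs. The compressible Orr--Sommerfeld equation is obtained by eliminating the pressure, which requires division by $1-m^2W^2$. We keep the pressure as an unknown. For long waves its normal derivative carries a factor $k^2$, so the Mach number enters only through lower order terms. A single a priori estimate then replaces the iteration of \cite{TYZ,AYZ}. From \cite{AYZ} we take the use of slow and fast modes and the reduction to one equation solved by Rouch\'e's theorem. Estimating the remainder by energy methods under auxiliary boundary conditions follows \cite{GMM,CLWZ,AYZ}.

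For Theorem \ref{T2} we compute the phase of the inviscid Evans function for large $k$ in two places: on the real axis, by a Pr\"ufer angle, and in the upper half-plane, by the WKB method. The two phases have opposite signs, and this forces a zero.

Section 2 constructs the approximate solutions and Section 3 controls the remainder. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 4, and Theorem \ref{T2} in Section 5. The Appendices contain the facts on special functions.

\medskip
\noindent{\it Regime of parameters:} In Sections 2--4 and the Appendices, $m$ and $k$ are as in Theorem \ref{T1}, and
\[
\delta=(\eps/k)^{1/3},\qquad\Lambda=|\log k|,\qquad c_0=\tau k^2,\qquad c\in D=\{|c-c_0|\le\kappa\delta\}.
\]
The constant $\kappa\le1$ is fixed in Lemma \ref{airy}. Then $T$ is taken large, and finally $\eps_0$ small. We use repeatedly that
\begin{equation}\label{par}
k^{5/2}\le\eta\le T^{-7/2},\qquad\delta=k^2\eta^{2/3},\qquad\ell=k^2\eta=\eta^{1/3}\delta,\qquad\delta^3=k^2\ell^2,\qquad k^4\le k^{1/3}\delta.
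\end{equation}

\noindent{\it Notations:} In this regime, the constants in $O(\cdot)$, $\lesssim$ and $\approx$ depend only on $U,\lambda,M$ (and on $K$ in Corollary \ref{C1}). We write $\|\cdot\|_q$ for the norm of $L^q(-1,1)$. Square roots are principal.

\section{Approximate solutions}

Write $\rho=m^2p$, $v=ikw$, $X=(u,w,p)$, and $\nu=\eps/(ik)=-i\delta^3$. The continuity equation becomes
\begin{equation}\label{cont}
w'+u+m^2Wp=0.
\end{equation}
We use it to eliminate $u+w'$ and $w''$ from the momentum equations. They become $\CL_1X=\CL_2X=0$, where
\begin{align}
\CL_1X&=Wu+U'w+p-\nu u''-\nu R_1,&R_1&=-k^2u+m^2(\lambda k^2W-U'')p,\label{L1}\\
\CL_2X&=p'-k^2Ww-\nu k^2R_2,&R_2&=u'+k^2w+(1+\lambda)m^2(Wp)'.\label{L2}
\end{align}
The coefficient of $p'$ in \eqref{L2} is $1+O(\eps k)$. Thus \eqref{cont} and $\CL_1X=\CL_2X=0$ form a regular first order system for $(u,u',w,p)$, with coefficients holomorphic in $c$. We call it the homogeneous system. Its solution space has dimension four.

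\subsection{Inviscid solution}
We need only one explicit slow mode,
\[
X_0=(-U',W,0).
\]
It satisfies \eqref{cont}, and it is an exact solution when $k=\nu=0$.

\subsection{Boundary layers}
Let $s=1\mp y$ be the distance to the wall $y=\pm1$, and put
\[
\zeta(c)=e^{i\pi/4}\Big(\frac{\eps}{kc}\Big)^{1/2},\qquad|\zeta|\approx\ell.
\]
Lemma \ref{A1} provides $\kappa_1>0$ and functions $\phi_\pm(s)$, holomorphic in $c$, such that
\begin{gather}
\nu\phi_\pm'''=(a_\pm s-c)\phi_\pm'-a_\pm\phi_\pm,\qquad\phi_\pm'(0)=-1,\qquad\phi_\pm(0)=\zeta+O(\eta\ell),\label{bl1}\\
|\phi_\pm^{(j)}(s)|\lesssim\ell^{1-j}e^{-\kappa_1s/\ell},\qquad j=0,1,2,\quad s\ge0.\label{bl2}
\end{gather}
The fast modes are
\[
X_\pm(y)=\big(\pm\phi_\pm'(1\mp y),\ \phi_\pm(1\mp y),\ 0\big).
\]
They satisfy \eqref{cont}. At $y=0$ and at the opposite wall they are exponentially small, in particular $O(k^6)$.

\subsection{Error estimates}
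\begin{proposition}\label{err}
For $j\in\{0,+,-\}$ we have $\|\CL_1X_j\|_\infty\lesssim\ell^2$ and $\|(\CL_1X_j)'\|_\infty\lesssim\ell$. Moreover,
\[
\|\CL_2X_0+k^2W^2\|_\infty+\|\CL_2X_\pm\|_\infty\lesssim k^6.
\]
\end{proposition}
\begin{proof}
Direct computation, using \eqref{bl1}, gives
\begin{align*}
\CL_1X_0&=\nu(U'''-k^2U'),\qquad \CL_2X_0=-k^2W^2+\nu k^2(U''-k^2W),\\
\CL_1X_\pm&=\pm(U-a_\pm s+\nu k^2)\phi_\pm'+(U'\pm a_\pm)\phi_\pm,\\
\CL_2X_\pm&=-k^2W\phi_\pm+\nu k^2(\phi_\pm''-k^2\phi_\pm).
\end{align*}
Here $U-a_\pm s=O(s^2)$, $U'\pm a_\pm=O(s)$ and $W=O(s+k^2)$. The bounds follow from \eqref{bl2}, $|\nu|=k^2\ell^2$ and $\ell\le k^2$.
\end{proof}

\section{Control of remainder}

The errors of Section 2 are removed by solving
\begin{equation}\label{rem}
\left\{\begin{aligned}
&w'+u+m^2Wp=0,\qquad\CL_1X=f,\qquad\CL_2X=g,\\
&u'(\pm1)=0,\qquad w(0)=0,\qquad p(0)=p_0.
\end{aligned}\right.
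\end{equation}
Let $d(y)=|U(y)-c_0|+\delta$.

\begin{proposition}\label{P}
For $f\in C^1[-1,1]$, $g\in C[-1,1]$ and $p_0\in\mathbb C$, problem \eqref{rem} has a unique solution. With $N_0=|p_0|+\|f\|_{C^1}+\|g\|_\infty$, it satisfies
\begin{gather}
\|w\|_\infty+\|p\|_{C^1}\lesssim N_0,\qquad\|u\|_\infty+\|w'\|_\infty+\|u'\|_1\lesssim\Lambda N_0,\label{P1}\\
\delta^2|u'|+\delta^3|u''|\lesssim(\delta d)^{1/2}\Lambda N_0\quad\text{on }[-1,1].\label{P2}
\end{gather}
The solution is holomorphic in $c$ if the data are.
\end{proposition}

\subsection{Airy equation}
\begin{lemma}\label{airy}
If $\kappa$ is small enough, every $\omega\in H^2\cap H_0^1(-1,1)$ with $W\omega+i\delta^3\omega''=G\in L^\infty$ satisfies
\[
\|\omega\|_1\lesssim\Lambda\|G\|_\infty,\qquad\delta^2|\omega|+\delta^3|\omega'|\lesssim(\delta d)^{1/2}\Lambda\|G\|_\infty.
\]
\end{lemma}
\begin{proof}
Let $V=U-c_0$. Since $c_0$ is small, \eqref{as} implies that $\{|V|\le t\}$ has measure $O(t)$ for all $t>0$. In particular $\int d^{-1}dy\lesssim|\log\delta|\lesssim\Lambda$.

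We first show that, for $\psi\in H^2\cap H_0^1$ and $h=V\psi+i\delta^3\psi''$,
\begin{equation}\label{res}
\|d\psi\|_2+\delta^2\|\psi'\|_2+\delta^3\|\psi''\|_2\lesssim\|h\|_2.
\end{equation}
Put $n_0=\delta\|\psi\|_2$ and $n_1=\delta^2\|\psi'\|_2$. The imaginary part of $\int h\bar\psi$ and the real part of $\int hV\bar\psi$ give
\[
n_1^2\le\|h\|_2\,n_0,\qquad\|V\psi\|_2^2\lesssim\|h\|_2^2+n_0n_1.
\]
Splitting $\int|\psi|^2$ at $|V|=\delta$ and using $\|\psi\|_\infty^2\le2\|\psi\|_2\|\psi'\|_2$, we get
\[
n_0^2\lesssim\|V\psi\|_2^2+n_0n_1\lesssim\|h\|_2^2+n_0^{3/2}\|h\|_2^{1/2}.
\]
Thus $n_0+n_1+\|V\psi\|_2\lesssim\|h\|_2$, and the equation bounds $\psi''$. This proves \eqref{res}.

Now write $\omega=\mathfrak m\psi$, where $\mathfrak m=(V^2+R^2\delta^2)^{1/4}$ and $R\ge1$ is a constant with $R\delta\le1$. Then $|\mathfrak m^{(j)}|\lesssim(R\delta)^{-j}\mathfrak m$ for $j=1,2$, so
\[
|h|\le\mathfrak m^{-1}|G|+\kappa\delta|\psi|+CR^{-1}\big(\delta^2|\psi'|+\delta|\psi|\big).
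\]
Fix $R$ large and $\kappa$ small, so that the last two terms are absorbed in \eqref{res}. Now $\mathfrak m\approx d^{1/2}$, and the left side of \eqref{res} is $O(\Lambda^{1/2}\|G\|_\infty)$. By interpolation, so is $\delta^{3/2}\|\psi\|_\infty+\delta^{5/2}\|\psi'\|_\infty$. This gives the pointwise bound. Finally, $\|\omega\|_1\lesssim\|d^{-1/2}\|_2\|d\psi\|_2\lesssim\Lambda\|G\|_\infty$.
\end{proof}

\subsection{Solvability of remainder problem}
The following inequality takes the place of concavity:
\begin{equation}\label{int}
\|w\|_\infty\lesssim\|Uw'-U'w\|_\infty\qquad\text{if }w\in C^1[-1,1]\text{ and }w(0)=0.
\end{equation}
It holds because $w(y)=U(y)\int_0^yU^{-2}(Uw'-U'w)$ and $U\approx1-|y|$.

\begin{proof}[Proof of Proposition \ref{P}]
Let $X$ solve \eqref{rem}, and put $N=N_0+\|w\|_\infty+\|p\|_{C^1}$. The equation $\CL_1X=f$ shows that $u\in C^3$. We differentiate it and use \eqref{cont}. Then $\omega=u'$ vanishes at $\pm1$ and satisfies
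\begin{equation}\label{vort}
W\omega+i\delta^3\omega''=G:=-U''w+m^2U'Wp-p'+\nu R_1'+f'.
\end{equation}
By Lemma \ref{airy},
\[
\|G\|_\infty\lesssim N+\delta^3\|\omega\|_\infty\lesssim N+\delta\Lambda\|G\|_\infty,
\]
so $\|G\|_\infty\lesssim N$. Hence $\|u'\|_1\lesssim\Lambda N$, and \eqref{P2} holds with $N$ in place of $N_0$. As $\delta\le k^2$, this implies $\delta^2|u'|+\delta^3|u''|\lesssim k\Lambda N$.

Since $|W(0)|\gtrsim1$, the equation $\CL_1X=f$ at $y=0$ gives $|u(0)|\lesssim N$. Therefore $\|u\|_\infty\lesssim\Lambda N$, and $\|w'\|_\infty\lesssim\Lambda N$ by \eqref{cont}. The equation $\CL_2X=g$ gives
\begin{equation}\label{pb}
\|p\|_{C^1}\lesssim N_0+k^2N.
\end{equation}
Next we use \eqref{cont} in the term $Wu$ of $\CL_1X=f$:
\begin{equation}\label{first}
Uw'-U'w=(1-m^2W^2)p+cw'-r,\qquad r:=\nu u''+\nu R_1+f.
\end{equation}
By \eqref{pb} and the preceding bounds, the right side is $O(N_0+k\Lambda N)$. The sign of $1-m^2W^2$ plays no role. Now \eqref{int} and \eqref{pb} give $N\lesssim N_0+k\Lambda N$. Hence $N\lesssim N_0$, which proves \eqref{P1} and \eqref{P2}.

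In particular, the map $X\mapsto(u'(-1),u'(1),w(0),p(0))$ is injective on the four-dimensional solution space of the homogeneous system, so it is bijective. Existence and holomorphy follow from variation of constants and Cramer's rule.
\end{proof}

\section{Dispersion relation}

Given $(\alpha,\beta_-,\beta_+,\gamma)\in\mathbb C^4$, we define an exact solution of the homogeneous system by
\begin{equation}\label{X}
X=(u,w,p)=X_{\rm app}+\tilde X,\qquad X_{\rm app}=\alpha X_0+\beta_-X_-+\beta_+X_+.
\end{equation}
Here $\tilde X=(\tilde u,\tilde w,\tilde p)$ solves \eqref{rem} with $f=-\CL_1X_{\rm app}$, $g=-\CL_2X_{\rm app}$ and $p_0=k^2\gamma$. From now on $r$ and $G$ refer to $\tilde X$. Put
\[
B=|\alpha|+|\beta_-|+|\beta_+|+|\gamma|,\qquad\fe=k^4\Lambda\eta^{1/3}.
\]
By \eqref{par}, $k^6\Lambda^2+k^2\Lambda\ell\lesssim\fe$.

\begin{proposition}\label{bv}
The remainder satisfies \eqref{P1} and \eqref{P2} with $N_0\lesssim k^2B$. Moreover,
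\begin{align}
|r|&\lesssim k^2\Lambda(\delta d)^{1/2}B,\label{rb}\\
\tilde p'&=k^2W(\alpha W+\tilde w)+O(k^6B),\label{pp}\\
\pm u(\pm1)&=\alpha a_\pm-\beta_\pm+O(k^2\Lambda B),\label{ub}\\
a_\pm w(\pm1)&=-\alpha a_\pm c+a_\pm\beta_\pm\zeta\pm(\tilde p-c\tilde u)(\pm1)+O\big((\eta\ell+\fe)B\big).\label{wb}
\end{align}
\end{proposition}
\begin{proof}
Proposition \ref{err} gives $N_0\lesssim k^2B$, $\|f\|_\infty\lesssim\ell^2B\le k^2\delta B$, and $g=\alpha k^2W^2+O(k^6B)$. Together with Proposition \ref{P} and $d\ge\delta$, this yields \eqref{rb} and \eqref{pp}. Since $U'(\pm1)=\mp a_\pm$, formula \eqref{bl1} gives \eqref{ub} and
\begin{equation}\label{wb0}
w(\pm1)=-\alpha c+\beta_\pm\zeta+\tilde w(\pm1)+O\big((\eta\ell+k^6)B\big).
\end{equation}
At $y=\pm1$, the equation $\CL_1\tilde X=f$ reads $\pm a_\pm\tilde w=\tilde p-c\tilde u-r$. There $d\approx k^2$, so $|r|\lesssim\fe B$. Inserting this in \eqref{wb0} proves \eqref{wb}.
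\end{proof}

\begin{lemma}\label{three}
For $c\in D$, the solutions of the homogeneous system with $u(\pm1)=w(-1)=0$ form a one-dimensional space. It is spanned by a solution \eqref{X}, holomorphic in $c$, with $\alpha=1$, $\beta_\pm=a_\pm+O(k^2\Lambda)$ and $\gamma=O(1)$.
\end{lemma}
\begin{proof}
By \eqref{pp}--\eqref{wb}, the three conditions on \eqref{X} are
\[
\beta_\pm=\alpha a_\pm+O(k^2\Lambda B),\qquad
\gamma=\alpha\Big(\int_{-1}^0U^2dy-\frac{a_-c}{k^2}\Big)+O\big((\eta+k^2\Lambda)B\big).
\]
The error terms are linear forms in $(\alpha,\beta_-,\beta_+,\gamma)$ with small holomorphic coefficients. Hence $\alpha$ determines $\beta_\pm$ and $\gamma$ uniquely, with the stated bounds. For $\alpha=1$ the resulting solution has $w(0)=W(0)+O(k^6)\ne0$.

If \eqref{X} vanishes identically, it satisfies the three conditions, so $\alpha=0$ and then $\beta_\pm=\gamma=0$. Thus \eqref{X} parametrizes the whole four-dimensional solution space, and the lemma follows.
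\end{proof}

We fix this solution and put $\CD(c)=a_+w(1)$. The eigenvalues in $D$ are exactly the zeros of $\CD$. Adding the two relations \eqref{wb} and integrating \eqref{pp}, we find
\begin{equation}\label{disp}
\CD(c)=-(a_-+a_+)c+(a_-^2+a_+^2)\zeta+k^2\int_{-1}^1W(W+\tilde w)\,dy-c\int_{-1}^1\tilde u'\,dy+O(\eta\ell+\fe).
\end{equation}
In particular, on $D$,
\begin{equation}\label{rou}
|\CD(c)+(a_-+a_+)(c-c_0)|\lesssim\ell+k^4\Lambda\le(\eta^{1/3}+k^{1/3}\Lambda)\delta.
\end{equation}
To determine the sign of $\im c$ we need the imaginary parts of the two integrals in \eqref{disp}.

\begin{lemma}\label{imag}
If $c\in D$ and $\CD(c)=0$, then $\|\im\tilde w\|_\infty\lesssim\ell+k^3\Lambda$, and
\[
\im\int_{-1}^1\tilde u'\,dy=-\pi c_0\Big(\frac{b_-}{a_-}+\frac{b_+}{a_+}\Big)+O\big(k^{-1/2}\ell+k^2\Lambda^2(\eta^{1/3}+k^{1/3})\big).
\]
\end{lemma}
\begin{proof}
By \eqref{rou}, $|c-c_0|\lesssim\ell+k^4\Lambda$. Put $\sigma=\ell+k^3\Lambda$ and $s_1=k^{1/2}$.

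{\it Step 1: the interior.} From \eqref{wb} and \eqref{pp},
\[
\tilde p(-1)=-a_-c_0+O(\sigma),\qquad\tilde p'=k^2U^2+O(k^4).
\]
Thus $\|\im\tilde p\|_\infty\lesssim\sigma$. Also $|r|+|c\tilde w'|+|c\tilde u|\lesssim k^3\Lambda$. Taking the imaginary part of \eqref{first} and applying \eqref{int}, we get $\|\im\tilde w\|_\infty\lesssim\sigma$. The identity $U\tilde u=c\tilde u-U'\tilde w-\tilde p+r$ then gives $U|\im\tilde u|\lesssim\sigma$. Hence
\begin{equation}\label{outer}
\im\int_{-1+s_1}^{1-s_1}\tilde u'\,dy=O(k^{-1/2}\sigma).
\end{equation}

{\it Step 2: the critical layers.} Fix one wall and drop the subscript from $a_\pm,b_\pm$. We regard $\omega=\partial_y\tilde u$ as a function of $s\in[0,s_1]$. By \eqref{wb0}, $\tilde w=c+O(\ell)$ at the wall. On $[0,s_1]$ we have $|\tilde w'|\lesssim k^2\Lambda$, $|W|\lesssim k^{1/2}$ and $|f'|\lesssim\ell$. Using also \eqref{pp}, we see that the source in \eqref{vort} is
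\begin{equation}\label{Gc}
G=-bc_0+O(\ell+k^{5/2}\Lambda).
\end{equation}
Let $d_0=|as-c_0|+\delta$. Then $s^2\lesssim s_1d_0+k^4\lesssim k^{1/3}d_0$. It follows that $d\approx d_0$ and
\begin{equation}\label{Wc}
|W-(as-c_0)|\lesssim(\eta^{1/3}+k^{1/3}\Lambda)\,d.
\end{equation}
With $H$ from Lemma \ref{A2} and $\delta_a=a^{-1/3}\delta$, set
\[
\chi(s)=\frac1{a\delta_a}H\Big(\frac{s-c_0/a}{\delta_a}\Big).
\]
That lemma gives
\[
(as-c_0)\chi+i\delta^3\chi''=1,\qquad|\chi|+\delta|\chi'|\lesssim d^{-1},\qquad\int_0^{s_1}\im\chi\,ds=\frac\pi a+O(\eta^{2/3}).
\]
We multiply \eqref{vort} by $\chi$ and integrate by parts twice:
\[
\int_0^{s_1}\omega\,ds=\int_0^{s_1}\chi G\,ds-\int_0^{s_1}(W-as+c_0)\chi\omega\,ds+i\delta^3\big[\omega\chi'-\chi\,\partial_s\omega\big]_0^{s_1}.
\]
At both endpoints $d\gtrsim k^2$. By \eqref{P2}, the boundary terms are therefore $O(k^2\Lambda\eta^{1/3})$. By \eqref{Wc} and $\|\omega\|_1\lesssim k^2\Lambda$, the second integral on the right is $O(k^2\Lambda(\eta^{1/3}+k^{1/3}\Lambda))$. For the first we use \eqref{Gc} and $\int|\chi|\lesssim\Lambda$. Altogether,
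\[
\im\int_0^{s_1}\omega\,ds=-\frac{\pi c_0b}{a}+O\big(k^2\Lambda^2(\eta^{1/3}+k^{1/3})\big).
\]
Adding the contributions of the two walls to \eqref{outer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $T$ large and $\eps$ small, the left side of \eqref{rou} is less than $(a_-+a_+)\kappa\delta$. By Rouch\'e's theorem, $\CD$ has exactly one zero $c$ in $D$. It satisfies \eqref{rough} by \eqref{rou}, and its eigenspace is one-dimensional by Lemma \ref{three}.

From \eqref{rough} we obtain
\[
\im\zeta(c)=\im\zeta(c_0)+O(\eta\ell+\fe)=\frac{\ell}{\sqrt{2\tau}}+O(\eta\ell+\fe).
\]
Likewise, replacing $c$ by $c_0$ in the two integral terms of \eqref{disp}, with $\tilde X$ unchanged, costs $O(\fe)$. We take the imaginary part of $\CD(c)=0$ and use Lemma \ref{imag}:
\[
\im c=\Gamma_1\ell+\Gamma_2k^4+O\big(\eta\ell+k^{3/2}\ell+k^4\Lambda^2(\eta^{1/3}+k^{1/3})\big).
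\]
Since $k^4\eta^{1/3}=k^{2/3}\ell^{1/3}(k^4)^{2/3}\le k^{2/3}(\ell+k^4)$, this implies \eqref{fine}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Put $q=k^4/\ell=(k\eps^{-1/11})^{11/2}$, so that $\eta=k^2/q$. By \eqref{fine},
\[
\ell^{-1}\im c=\Gamma_1+\Gamma_2q+O\big(\eta+k^{1/4}(1+q)\big).
\]
If $q\le k$, the right side is $\Gamma_1+O(T^{-7/2})+o(1)$, which lies in $[\Gamma_1/2,2\Gamma_1]$ for $T$ large. If $q\ge k$, then $\eta\le k$ and the error is $o(1)(1+q)$. It remains to note that $(\Gamma_1+\Gamma_2q)/(1+q)$ has a positive lower bound on $q\le K^{11/2}$ when $K<K_*$, and a negative upper bound on $q\ge K^{11/2}$ when $K>K_*$.
\end{proof}

\section{Supersonic instability}

In this section $m$ is fixed and $k$ is independent of $\eps$.

\subsection{Inviscid Evans function}
For $\nu=0$ and $\im c>0$, the homogeneous system becomes
\begin{equation}\label{eul}
w'+u+m^2Wp=0,\qquad Wu+U'w+p=0,\qquad p'=k^2Ww.
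\end{equation}
A solution is determined by the value of $(w,p)$ at one point. Put $A=1-m^2W^2$ and $b=m^2U'W$. Eliminating $p=-Wu-U'w$ gives the equivalent trace-free system
\begin{equation}\label{uw}
w'=bw-Au,\qquad u'=-\Big(k^2+m^2U'^2+\frac{U''}{W}\Big)w-bu.
\end{equation}
To remove the singular coefficient, set $L(y)=\int_{-1}^yU''/W$ and $z=-(u+Lw)/k$. Then
\begin{equation}\label{wz}
\begin{pmatrix}w\\z\end{pmatrix}'=k\begin{pmatrix}Az\\w\end{pmatrix}+\mathcal R\begin{pmatrix}w\\z\end{pmatrix},\qquad
\mathcal R=\begin{pmatrix}b+AL&0\\k^{-1}(m^2U'^2-2bL-AL^2)&-b-AL\end{pmatrix}.
\end{equation}
We take the solution with $w(-1)=0$ and $z(-1)=1$, so that $p(-1)=-kc$, and define
\[
\CE_k(c)=w(1).
\]
This function is holomorphic in $\{\im c>0\}$. There $A\notin(-\infty,0]$, so $\re\sqrt A>0$ and
\[
S(c)=\int_{-1}^1\sqrt A\,dy
\]
is holomorphic as well.

\begin{lemma}\label{wkb}
As $k\to\infty$, $k^{-1}\log|\CE_k|\to\re S$ locally uniformly in $\{\im c>0\}$.
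\end{lemma}
\begin{proof}
Let $c$ range over a compact set. The functions $Y_\pm=z\pm w/\sqrt A$ satisfy $Y_\pm(-1)=1$ and
\[
Y_\pm'=\pm k\sqrt A\,Y_\pm+e_{\pm+}Y_++e_{\pm-}Y_-,
\]
with coefficients $e_{ij}$ bounded uniformly for $k\ge1$. Put $Z_\pm=Y_\pm\exp\big(-\int_{-1}^y(k\sqrt A+e_{++})\big)$. Then
\[
Z_+'=O(|Z_-|),\qquad Z_-'=-2k\sqrt A\,Z_-+O(|Z_+|+|Z_-|).
\]
Since $\re\sqrt A\gtrsim1$, Gronwall's inequality bounds $|Z_+|^2+|Z_-|^2$. Duhamel's formula then gives $|Z_-|\lesssim e^{-k(1+y)/C}+k^{-1}$, and so $Z_+=1+O(k^{-1})$. As $w=\sqrt A(Y_+-Y_-)/2$, we obtain $|\CE_k|\approx e^{k\re S}$.
\end{proof}

Until the end of Section 5.2, assume $mU_*>1$ and \eqref{top}. The regular values of $U$ form an open dense set. We can therefore fix a compact interval $I$ of positive length, consisting of regular values, with
\begin{equation}\label{I}
I\subset\big(\max\{m^{-1},\,U_*-m^{-1},\,U_*-\vartheta\},\ U_*\big).
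\end{equation}
Let $Q=\{\re c\in I,\ 0\le\im c\le1\}$. In a neighborhood of $U^{-1}(I)$ we have $U'\ne0$ and
\[
\frac{U''}{W}=\Big(\frac{U''}{U'}\log W\Big)'-\Big(\frac{U''}{U'}\Big)'\log W,\qquad-\pi\le\arg W\le0.
\]
Elsewhere $|W|\gtrsim1$. Hence $c\mapsto L$ extends to a continuous map $Q\to L^2(-1,1)$. For $c\in I$, let $y_j$ be the finitely many points where $U=c$. Then $U''(y_j)<0$. Away from these points, $L'=U''/W$ and
\begin{equation}\label{imL}
\im L(y)=\pi\sum_{y_j<y}\frac{U''(y_j)}{|U'(y_j)|}.
\end{equation}
It follows that $c\mapsto\mathcal R$ is continuous from $Q$ to $L^1$, and bounded uniformly for $k\ge1$. By Gronwall's inequality, $(w,z)$ extends continuously to $[-1,1]\times Q$ as a nowhere vanishing solution of \eqref{wz}, and
\begin{equation}\label{upper}
|\CE_k|\le e^{C_0k}\quad\text{on }Q,\qquad k\ge1.
\end{equation}

The function $S$ also extends continuously to $Q$. For $c\in I$, write $A_\pm=\max\{\pm A,0\}$. By \eqref{I}, $A<0$ exactly where $U<c-m^{-1}$. At such points $A$ is approached from the lower half-plane, because $\im A=2m^2\re W\im c$. Thus
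\begin{equation}\label{imS}
\im S(c)=-\Phi(c),\qquad\Phi(c):=\int_{-1}^1\sqrt{A_-}\,dy,\qquad c\in I.
\end{equation}
Since $c>m^{-1}$ and $U(\pm1)=0$, the function $\Phi$ is strictly increasing on $I$.

\subsection{Unstable inviscid modes}
On $I$ itself, the phase of $\CE_k$ has the sign opposite to \eqref{imS}.

\begin{lemma}\label{phase}
The function $\CE_k$ has no zero on $I$. For each $\sigma>0$ and all large $k$, it has a continuous argument $\Theta_k$ on $I$ with $|k^{-1}\Theta_k-\Phi|\le3\sigma$.
\end{lemma}
\begin{proof}
{\it Step 1: the flux.} Let $c\in I$, and put
\[
n=\im(w\bar z),\qquad J=\im(u\bar w)=kn-\im L\,|w|^2.
\]
Between the points $y_j$, system \eqref{uw} is real and trace-free, so $J$ is constant. Since $J(-1)=0$ and $w,z$ are continuous, \eqref{imL} gives
\begin{equation}\label{flux}
J(y)=\pi\sum_{y_j<y}\Big|\frac{U''(y_j)}{U'(y_j)}\Big|\,|w(y_j)|^2\ge0,\qquad\text{hence}\quad n\ge-\frac Ck|w|^2.
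\end{equation}

{\it Step 2: no real zeros.} Suppose $w(1)=0$. Then $J(1)=0$, so $w(y_j)=0$ for every $j$. Choose consecutive points $y_j<y_{j+1}$ with $U>c$ between them. On this interval $A>0$, by \eqref{I}. As $u$ has at most logarithmic singularities, $p=-Wu-U'w$ tends to zero at both ends. Since $p'=k^2Ww$, we get $p=O(W^2)$. From \eqref{eul},
\[
\Big(\frac{p\bar w}{W}\Big)'=k^2|w|^2+\frac{A|p|^2}{W^2}.
\]
Integration over $(y_j,y_{j+1})$ gives $w=p=0$ there. Then $u=z=0$ there as well, which is impossible.

{\it Step 3: the phase.} For $t\in[0,1]$ put
\[
\mu=(A_-+\sigma^2)^{1/2}+tA_+/\sigma,\qquad F=\mu z-iw.
\]
The weight $\mu\ge\sigma$ is Lipschitz in $y$. In the rest of the proof, constants may depend on $\sigma$. By \eqref{flux}, for large $k$,
\[
|F|^2=\mu^2|z|^2+|w|^2+2\mu n\ge\tfrac12\big(\mu^2|z|^2+|w|^2\big)>0.
\]
So $F$ has an argument $\theta$, continuous in $(y,c,t)$, which vanishes at $y=-1$. By \eqref{wz},
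\[
F'=k(\mu w-iAz)+O\big((1+|\mathcal R|)|F|\big).
\]
Taking $\im(F'\bar F)/|F|^2$, we obtain
\begin{equation}\label{prufer}
\theta'=k\Big(\xi\mu-(1-\xi)\frac A\mu\Big)+O(1+|\mathcal R|),\qquad\xi=\frac{|w|^2+\mu n}{|F|^2}.
\end{equation}
By \eqref{flux}, $-C/k\le\xi\le1+C/k$. Up to $O(k^{-1})$, the bracket in \eqref{prufer} is thus a convex combination of $\mu$ and $-A/\mu$. For $t=0$ both numbers are at most $\sqrt{A_-}+\sigma$. For $t=1$ both are at least $\sqrt{A_-}-\sigma$. Therefore
\begin{equation}\label{two}
\theta(1,c,0)\le k(\Phi+2\sigma)+C,\qquad\theta(1,c,1)\ge k(\Phi-2\sigma)-C.
\end{equation}
At $y=1$ we have $\im(F/w)=-1-\mu n/|w|^2<0$ for large $k$. Hence
\[
\Theta_k=\theta(1,c,t)-\operatorname{Arg}\big(F(1)/w(1)\big),\qquad\operatorname{Arg}\in(-\pi,0),
\]
is an argument of $\CE_k(c)$ that is continuous in $(c,t)$. It is therefore independent of $t$, and \eqref{two} gives the claim.
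\end{proof}

\begin{proposition}\label{zero}
For every sufficiently large $k$, $\CE_k$ has a zero in $Q$ with $\im c>0$.
\end{proposition}
\begin{proof}
Otherwise, by Lemma \ref{phase}, there is a sequence $k\to\infty$ along which $\CE_k$ has no zero in $Q$. Let $f_k$ be a continuous branch of $k^{-1}\log\CE_k$ on $Q$, plus an imaginary constant chosen so that $\im f_k=\im S$ at one fixed interior point. By Lemma \ref{wkb}, $f_k\to S$ locally uniformly in the interior of $Q$. By \eqref{upper} and Lemma \ref{phase},
\[
\re f_k\le C_0\text{ on }Q,\qquad\im f_k=\Phi+t_k+o(1)\text{ uniformly on }I,
\]
with real constants $t_k$. Passing to a subsequence, we may assume $t_k\to t\in[-\infty,\infty]$.

Since $\Phi$ is not constant, some interior point $c_1$ of $I$ has $\Phi(c_1)+t\ne-\Phi(c_1)$. By \eqref{imS}, there are then $h\in\mathbb R$, a sign $\varsigma$, and an open interval $I_1\subset I$ containing $c_1$, such that
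\begin{equation}\label{sep}
\varsigma(\im f_k-h)\ge0\text{ on }I_1\text{ for large }k,\qquad\varsigma(\im S(c_1)-h)<0.
\end{equation}
The functions $g_k=(C_0+1+ih-f_k)^{-1}$ are continuous on $Q$ and holomorphic inside. They satisfy $|g_k|\le1$ and $\im g_k=(\im f_k-h)|g_k|^2$. By the maximum principle,
\[
\varsigma\im g_k(c)\ge-\varpi(c),
\]
where $\varpi(c)$ is the harmonic measure of $\partial Q\setminus I_1$ at $c$. We let $k\to\infty$, and then $c\to c_1$, so that $\varpi(c)\to0$. This gives $\varsigma(\im S(c_1)-h)\ge0$, contradicting \eqref{sep}.
\end{proof}

\subsection{Vanishing viscosity}
Here $m>0$ and $k>0$ are arbitrary and fixed.

\begin{lemma}\label{limit}
Let $\eps_j\to0$ and $c_j\to c$, with $\im c>0$. Let $(u_j,w_j,p_j)$ solve the corresponding homogeneous systems, with $u_j(\pm1)=0$ and $\|w_j\|_\infty+\|p_j\|_\infty\le C$. Then, along a subsequence, $(w_j,p_j)$ converges uniformly to the components $(w,p)$ of a solution of \eqref{eul}.
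\end{lemma}
\begin{proof}
We drop the index $j$. By \eqref{L1}, $(W+\nu k^2)u-\nu u''=O(1)$. Multiply by $\bar u$, integrate, and take the imaginary part. Since $\nu=-i|\nu|$,
\[
\im c\,\|u\|_2^2+|\nu|\,\|u'\|_2^2\le C\|u\|_2.
\]
Thus $u$ is bounded in $L^2$, and $\nu u'\to0$ in $L^2$. By \eqref{cont} and \eqref{L2}, $w$ and $p$ are bounded in $H^1$. Along a subsequence, $(w,p)$ converges uniformly and $u$ converges weakly. All terms containing $\nu$ tend to zero in distributions, so the limit solves \eqref{eul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{cont}, a nonzero solution has $(w,p)\not\equiv0$. It can thus be normalized by $\|w\|_\infty+\|p\|_\infty=1$.

(i) Fix a large $k$, and let $c_*$ be a zero given by Proposition \ref{zero}. It is isolated, since $\CE_k\not\equiv0$ by Lemma \ref{phase}. Let $D_*\subset\{\im c>0\}$ be a closed disk centered at $c_*$. We claim that, for small $\eps$ and $c\in D_*$, solutions of the homogeneous system with $u(\pm1)=w(-1)=0$ satisfy
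\[
\|w\|_\infty+\|p\|_\infty\le C|p(-1)|.
\]
If not, Lemma \ref{limit} would produce a nonzero solution of \eqref{eul} with $w(-1)=p(-1)=0$, which is impossible.

Consequently there is a unique solution with $u(\pm1)=w(-1)=0$ and $p(-1)=-kc$. It is holomorphic in $c$, and its components $w,p$ are uniformly bounded. By Lemma \ref{limit} and uniqueness for \eqref{eul}, its value $w(1)$ converges to $\CE_k(c)$ uniformly on $D_*$. By Hurwitz's theorem, $w(1)$ vanishes at some $c_\eps\to c_*$. This $c_\eps$ is an eigenvalue of \eqref{ev}.

(ii) If the statement fails, Lemma \ref{limit} gives a nonzero solution of \eqref{eul} with $\im c>0$ and $w(\pm1)=0$. We exclude it by the energy argument behind Ripa's criterion \cite{Ri}. From \eqref{eul} and \eqref{uw},
\begin{align*}
\im(u\bar w)'&=-\im c\,\Big(\frac{U''|w|^2}{|W|^2}+2m^2\re(p\bar u)\Big),\\
\im(p\bar w)'&=-\im c\,\big(|u|^2+m^2|p|^2+k^2|w|^2\big)-U'\im(u\bar w).
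\end{align*}
Integrating the derivative of $\im(p\bar w)+(U-U_*)\im(u\bar w)$, we get
\[
\int_{-1}^1\Big(|u|^2+m^2|p|^2+2m^2(U-U_*)\re(p\bar u)+k^2|w|^2+\frac{(U-U_*)U''}{|W|^2}|w|^2\Big)dy=0.
\]
The first three terms have a nonnegative sum, because $m|U-U_*|\le1$. The last term is nonnegative by concavity. Hence $w=0$. Then \eqref{eul} gives $Ap=0$, so $p=u=0$, a contradiction.
\end{proof}

\section{Appendices}

We use the classical facts \cite[Chapter 11]{Ol} that the Airy function has only real negative zeros, and that
\begin{equation}\label{aiasy}
\Ai'(z)/\Ai(z)=-z^{1/2}+O(|z|^{-1})\qquad\text{as }|z|\to\infty,\quad|\arg z|\le11\pi/12.
\end{equation}

\begin{lemma}\label{A1}
There are functions $\phi_\pm$, holomorphic in $c\in D$, that satisfy \eqref{bl1} and \eqref{bl2}.
\end{lemma}
\begin{proof}
Let $a=a_\pm$, and put
\[
z(s)=e^{i\pi/6}a^{1/3}\delta^{-1}(s-c/a),\qquad E(s)=\Ai(z(s))/\Ai(z(0)).
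\]
Then $\nu E''=(as-c)E$. Write $z=e^{i\pi/6}(x+i\theta)$ with $x,\theta$ real. Here $\theta=O(1)$ is independent of $s$, and $x_0=x(0)$ satisfies $-x_0\approx\eta^{-2/3}$.

Let $R$ be a large constant. For $|x|\ge R$, $\arg z$ is close to $\pi/6$ or $-5\pi/6$, so $e^{i\pi/6}z^{1/2}$ has argument close to $\pm\pi/4$. By \eqref{aiasy},
\[
\partial_x\log|\Ai(z)|\le-\tfrac12|x|^{1/2}\qquad(|x|\ge R).
\]
For $|x|\le R$, $|\Ai(z)|$ is at most a constant times its value at $x=-R$. The mean of $|t|^{1/2}$ over any interval $[x_0,x]$ is at least $|x_0|^{1/2}/4$. Also $|x_0|^{1/2}(x-x_0)\approx s/\ell$. Therefore
\begin{equation}\label{Edec}
|E(s)|\lesssim\exp\Big(-\frac12\int_{x_0}^x|t|^{1/2}dt\Big)\le e^{-\kappa_1s/\ell}.
\end{equation}
For $0\le s\le s_*:=\re c/(2a)$, formula \eqref{aiasy} gives $E'/E=-\zeta^{-1}(1-as/c)^{1/2}+O(k^{-2})$. Hence
\[
E'+E/\zeta=O\big(k^{-2}(1+s/\ell)e^{-\kappa_1s/\ell}\big).
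\]
We integrate this against $1$ and $s$ over $[0,s_*]$. The terms at $s_*$ and beyond are controlled by \eqref{Edec}, since $s_*/\ell\approx\eta^{-1}$. The result is
\[
\int_0^\infty E\,ds=\zeta(1+O(\eta)),\qquad\int_0^\infty sE\,ds=\zeta^2(1+O(\eta)).
\]
Now set $\phi(s)=\int_s^\infty(t-s)E(t)\,dt\big/\int_0^\infty E\,dt$. The boundary values in \eqref{bl1} and the bounds \eqref{bl2} follow. Finally, $\nu\phi'''-(as-c)\phi'+a\phi$ has zero derivative and tends to zero at infinity, so it vanishes.
\end{proof}

The test function in Lemma \ref{imag} is a rotated Scorer function.

\begin{lemma}\label{A2}
For $x\in\mathbb R$, let $H(x)=i\int_0^\infty e^{-ixt-t^3/3}dt$. Then
\[
xH+iH''=1,\qquad|H|+|H'|\lesssim\frac1{1+|x|},\qquad|\im H|\lesssim\frac1{1+x^2},\qquad\int_{\mathbb R}\im H\,dx=\pi.
\]
\end{lemma}
\begin{proof}
We have $xH+iH''=\int_0^\infty(ix+t^2)e^{-ixt-t^3/3}dt=1$. One integration by parts bounds $H$ and $H'$. The function $2\im H$ is the Fourier transform of $e^{-|t|^3/3}\in W^{2,1}(\mathbb R)$. This gives its decay, and Fourier inversion gives its integral.
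\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} N. J. Balmforth, Shear instability in shallow water, J. Fluid Mech. 387 (1999), 97--127.
\bibitem{CLWZ} Q. Chen, T. Li, D. Wei, Z. Zhang, Transition threshold for the 2-D Couette flow in a finite channel, Arch. Ration. Mech. Anal. 238 (2020).
\bibitem{CWZ} Q. Chen, D. Wu, Z. Zhang, Tollmien--Schlichting waves near neutral stable curve, arXiv:2502.02258.
\bibitem{DTK} M. Deka, G. Tomar, V. Kumaran, Linear stability of a compressible flow in a channel, Quart. J. Mech. Appl. Math. 76 (2023).
\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa, N. Masmoudi, Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows, Duke Math. J. 167 (2018).
\bibitem{GGN} E. Grenier, Y. Guo, T. Nguyen, Spectral instability of general symmetric shear flows in a two-dimensional channel, Adv. Math. 292 (2016).
\bibitem{KN} Y. Kagei, T. Nishida, Instability of plane Poiseuille flow in viscous compressible gas, J. Math. Fluid Mech. 17 (2015).
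\bibitem{LWZ} H. Li, Y. Wang, Z. Zhang, Neutral curves and traveling waves in plane Poiseuille flow, arXiv:2607.21265.
\bibitem{Lin} C. C. Lin, The Theory of Hydrodynamic Stability, Cambridge University Press, 1955.
\bibitem{MWWZ1} N. Masmoudi, Y. Wang, D. Wu, Z. Zhang, Tollmien--Schlichting waves in the subsonic regime, arXiv:2305.03229.
\bibitem{MWWZ2} N. Masmoudi, Y. Wang, D. Wu, Z. Zhang, Mack modes in supersonic boundary layer, arXiv:2405.04853.
\bibitem{Mi} J. W. Miles, On the generation of surface waves by shear flows, J. Fluid Mech. 3 (1957).
\bibitem{Ol} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem{RG} X. Riedinger, A. D. Gilbert, Critical layer and radiative instabilities in shallow-water shear flows, J. Fluid Mech. 751 (2014).
\bibitem{Ri} P. Ripa, General stability conditions for zonal flows in a one-layer model on the $\beta$-plane or the sphere, J. Fluid Mech. 126 (1983).
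\bibitem{WWWZ} C. Wang, Y. Wang, W. Wu, Z. Zhang, Long-wave spectral instability of shear layers for the compressible Euler equations, arXiv:2608.15730.
\bibitem{AYZ} A. Yang, Z. Zhang, Long-time instability of planar Poiseuille-type flow in compressible fluid, arXiv:2309.06775.
\bibitem{TYZ} T. Yang, Z. Zhang, Linear instability analysis on compressible Navier--Stokes equations with strong boundary layer, arXiv:2203.17195.
\end{thebibliography}

\end{document}
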